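\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\p{\partial}
\def\cS{\mathcal{S}}
\def\vv<#1>{\langle#1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal fractional Li-Yau estimate]{Superposition of Li-Yau inequalities and optimal Li-Yau estimate for the fractional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J35; Secondary 35R11, 53C21, 60G52}
\keywords{Fractional heat equation, Li-Yau inequality, heat kernel, mean value inequality}

\begin{abstract}
We prove the optimal Li-Yau inequality $(-\Delta)^s\log u\le C(n,s)/t$ for the fractional heat equation on complete $n$-manifolds with nonnegative Ricci curvature. Equality occurs only at the centre of the Euclidean fundamental solution, and $C(n,s)\to n/2$ as $s\to1$. On $\R^n$ this determines the constant left open by Weber and Zacher. The proof extends the superposition argument of Yu and Zhao to functions that satisfy Li-Yau inequalities with different constants, by means of a sharp mean value inequality. We also find the optimal estimate for symmetric L\'evy operators on $\R^n$.
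\end{abstract}
\maketitle

\section{Introduction}
On a complete Riemannian manifold $(M^n,g)$ with $\Ric\ge0$, every positive solution of the heat equation satisfies the inequality of Li and Yau \cite{LY}:
\begin{equation}\label{eq-LY}
-\Delta\log u=|\nabla\log u|^2-(\log u)_t\le\frac n{2t}.
\end{equation}
Only the sign of the curvature enters, and the constant is the one dictated by the Euclidean heat kernel
\[
\gamma_t(z)=(4\pi t)^{-\frac n2}e^{-\frac{|z|^2}{4t}}.
\]
Our aim is an inequality with both of these features for the fractional heat equation
\begin{equation}\label{eq-frac}
u_t+(-\Delta)^su=0,\qquad 0<s<1.
\end{equation}
Throughout, $M$ is complete, connected and without boundary, and $\Ric\ge0$. Its distance, heat kernel and heat semigroup are denoted by $d$, $H(t,x,y)$ and $P_t$.

The fractional Laplacian is given by Bochner's formula
\begin{equation}\label{eq-Bochner}
(-\Delta)^sh(x)=c_s\int_0^\infty\big(h(x)-P_rh(x)\big)\frac{dr}{r^{1+s}},\qquad c_s=\frac{s}{\Gamma(1-s)}.
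\end{equation}
Let $\eta_t$ be the probability measure on $(0,\infty)$ with Laplace transform $e^{-t\lambda^s}$. By a \emph{positive solution} of \eqref{eq-frac} we mean a finite function
\begin{equation}\label{eq-sol}
u(t,x)=e^{-t(-\Delta)^s}\mu\,(x)=\int_0^\infty\!\!\int_MH(\tau,x,y)\,\mu(dy)\,\eta_t(d\tau),
\end{equation}
where $\mu\neq0$ is a nonnegative Radon measure. On $\R^n$, all positive strong solutions have this form \cite{BPSV}. The Euclidean fundamental solution at time $1$ is $\Phi_s=\int\gamma_\tau\,\eta_1(d\tau)$.

Inequality \eqref{eq-LY} has been carried over to diffusions under a curvature-dimension condition \cite{BBG}, to graphs \cite{BHL,DKZ}, and recently to Dirichlet spaces \cite{DS} and to several nonlinear flows \cite{JL}. The following works bear directly on \eqref{eq-frac}.

In \cite{Ga}, Garofalo asked for a Li-Yau inequality and a curvature-dimension inequality for the fractional Laplacian. In \cite{SWZ}, Spener, Weber and Zacher showed that the Bakry-\'Emery inequality fails for this operator with every finite dimension, even on $\R^n$. The usual proof of \eqref{eq-LY} is therefore unavailable.

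In \cite{YZ}, Yu and Zhao observed that an inequality
\begin{equation}\label{eq-YZ}
\beta|\nabla\log u|^2-(\log u)_t\le\gamma,\qquad\beta\ge0,
\end{equation}
survives superposition with positive weights, so that it need only be tested on the heat kernel. They used this to obtain optimal estimates for the heat equation on hyperbolic spaces.

In \cite{WZ}, Weber and Zacher proved a reduction to the kernel for nonlocal equations. They deduced that on $\R^n$
\begin{equation}\label{eq-WZ}
(-\Delta)^s\log u\le\frac{C_{LY}}t,\qquad C_{LY}=\sup_{z\in\R^n}(-\Delta)^s\log\Phi_s(z)<\infty.
\end{equation}
This is the closest earlier result. They evaluated the supremum for $s=\frac12$, where $\Phi_s$ is explicit. For other $s$ its value was left open, as was the question whether $C_{LY}\to n/2$ when $s\to1$. Their argument uses the translations and dilations of $\R^n$, and we know of no earlier optimal estimate on curved spaces.

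We answer both questions, and show that the Euclidean constant is valid whenever $\Ric\ge0$. The starting point is to read \eqref{eq-sol} as a superposition in $\tau$ as well as in $y$. Each component satisfies \eqref{eq-LY}, but with its own constant $n/2\tau$. So we need a form of the principle of \cite{YZ} that allows the constants to vary and loses nothing.

For $\kappa\ge0$, let $\cS_\kappa$ be the set of continuous functions $h$ of at most polynomial growth on $M$ such that
\[
\Delta h\ge-2n\kappa
\]
in the sense of distributions. The model is $-\kappa|z|^2$ on $\R^n$.

\begin{thm}\label{thm-sup}
Let $(\Omega,m)$ be a $\sigma$-finite measure space. Let $\kappa(\omega)\ge0$ and $v_\omega:M\to(0,\infty)$ depend measurably on $\omega$, with $\log v_\omega\in\cS_{\kappa(\omega)}$. Put $u=\int_\Omega v_\omega\,dm$ and suppose that $0<u(x)<\infty$. Then, for every $r>0$,
\begin{equation}\label{eq-sup}
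P_r(\log u)(x)\ge\int_{\R^n}\log\left(\int_\Omega v_\omega(x)e^{-\kappa(\omega)|z|^2}dm\right)\gamma_r(z)\,dz.
\end{equation}
\end{thm}
\noindent For constant $\kappa$ this reads $P_r\log u\ge\log u-2n\kappa r$, the integrated form of the case $\beta=1$ of the observation in \cite{YZ}. In general it says that the worst case is a mixture of concentric Gaussians on $\R^n$.

To state the main result, set
\begin{equation}\label{eq-C}
C(n,s)=(-\Delta)^s\log\Phi_s(0)=\frac{4^sc_s\Gamma(\frac n2+s)}{\pi^{n/2}}\int_{\R^n}\log\frac{\Phi_s(0)}{\Phi_s(z)}\,\frac{dz}{|z|^{n+2s}}.
\end{equation}

\begin{thm}\label{thm-main}
Let $(M^n,g)$ be complete with $\Ric\ge0$, and let $0<s<1$. Every positive solution of \eqref{eq-frac} satisfies
\begin{equation}\label{eq-main}
(-\Delta)^s\log u\le\frac{C(n,s)}t\qquad\text{on }(0,\infty)\times M.
\end{equation}
Moreover:
\begin{enumerate}
\item Equality holds at a point $(t,x)$ if and only if $M$ is isometric to $\R^n$ and $\mu$ is a multiple of $\delta_x$.
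\item There is no such manifold on which $C(n,s)$ can be replaced by a smaller constant. In particular, $C_{LY}=C(n,s)$.
\item $\lim_{s\to1^-}C(n,s)=n/2$.
\end{enumerate}
\end{thm}
\noindent For example, $C(n,\frac12)=\sqrt\pi\,(n+1)\Gamma(\frac{n+1}2)/\Gamma(\frac n2)$. The method applies to other Bernstein functions of the Laplacian as well (see Remark \ref{rem-Bern}).

On $\R^n$ one can also dispense with rotational symmetry. Let $\nu$ be a symmetric L\'evy measure, and let
\[
Lf(x)=\frac12\int_{\R^n}\big(2f(x)-f(x+h)-f(x-h)\big)\nu(dh)
\]
be the operator with symbol $\psi(\xi)=\int(1-\cos\vv<\xi,h>)\,\nu(dh)$.

\begin{thm}\label{thm-Levy}
Suppose that $e^{-t\psi}$ is integrable, and let $p_t$ be its inverse Fourier transform. Then $p_t>0$. If $\mu\ne0$ is a nonnegative Radon measure and $u=p_t*\mu$ is finite, then
\begin{equation}\label{eq-Levy}
L\log u\le\int_{\R^n}\log\frac{p_t(0)}{p_t(h)}\,\nu(dh)
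\end{equation}
whenever the right side is finite. Equality holds at the origin for $u=p_t$. For every nondegenerate symmetric stable operator, the right side equals $C/t$ with $C<\infty$.
\end{thm}

Besides the idea of \cite{YZ}, we borrow several techniques. The level set argument for Proposition \ref{prop-mean} is in the tradition of Talenti \cite{Ta}. The use of obstacle problems as a substitute for spherical means comes from Caffarelli \cite{Ca} and Blank and Hao \cite{BH}. Lemma \ref{lem-S} is auxiliary and we claim no novelty for it. Its proof combines a Bismut type formula (compare \cite{EL,AT}) with Hajek's comparison argument \cite{Haj}. The kernel inequality behind Theorem \ref{thm-Levy} was found by Regev and Stephens-Davidowitz \cite{RS} for periodic Gaussians and by Price \cite{Pr} for abelian Cayley graphs. We prove it by Ginibre's duplication of variables \cite{Gi}.

Section 2 contains the mean value inequality and the proof of Theorem \ref{thm-sup}. Theorems \ref{thm-main} and \ref{thm-Levy} are proved in Section 3. Two regularity statements and the limit of $C(n,s)$ are left to the Appendix, Section 4.

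\section{Superposition of Li-Yau inequalities}
This section is devoted to the classes $\cS_\kappa$. We use the following standard facts, in which $V(x,\rho)$ is the volume of the ball $B(x,\rho)$ and $C=C(n)$. The heat kernel has total mass $1$, and for $t,D>0$,
\begin{equation}\label{eq-Harnack}
H(t,z,y)\le\Big(1+\frac Dt\Big)^{\frac n2}e^{\frac{d(x,z)^2}{4D}}H(t+D,x,y),
\end{equation}
\begin{equation}\label{eq-Gauss}
H\ge\frac{e^{-d(x,y)^2/3t}}{C\,V(x,\sqrt t)},\qquad H+t|H_t|+t\frac{|\nabla_yH|^2}{H}\le\frac{Ce^{-d(x,y)^2/5t}}{V(x,\sqrt t)}.
\end{equation}
The bound on $H_t$ follows from \cite{Da}, and the gradient bound then follows from \eqref{eq-LY}. The rest is in \cite{LY}. By \eqref{eq-LY} and \eqref{eq-Gauss},
\begin{equation}\label{eq-logH}
\log H(\tau,\cdot,y)\in\cS_{1/(4\tau)}.
\end{equation}

For $x\in M$ and $r>0$ we write
\[
p=H(r,x,\cdot),\qquad S=2n+4r\frac{\Delta p}{p}.
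\]
On $\R^n$ with $x=0$ one has $S(z)=|z|^2/r$. We begin with three elementary properties.

\begin{prop}\label{prop-ele}
Let $h\in\cS_\kappa$.
\begin{enumerate}
\item We have $h\in W^{1,2}_{loc}$ and $\int_M|\nabla h|^2p<\infty$. If $\chi\in C^1(\R)$ is nonnegative and $\chi,\chi'$ are bounded, then
\[
\int_M\vv<\nabla h,\nabla(\chi(h)p)>\le2n\kappa\int_M\chi(h)p.
\]
\item $\p_rP_rh(x)=\int_Mh\Delta p$, and $P_rh(x)\ge h(x)-2n\kappa r$.
\item If $\kappa=1$, then for every $a\in\R$,
\begin{equation}\label{eq-level}
-\int_M(h-a)_+\Delta p\le\int_{\{h>a\}}Sp.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(1) Locally, $h$ is a continuous subharmonic function plus a smooth function, so $h\in W^{1,2}_{loc}$. Apply Caccioppoli's inequality to $h+\sup_{B(x,2R)}|h|$. Since volumes grow at most polynomially, so does $\int_{B(x,R)}|\nabla h|^2$. Hence $\int|\nabla h|^2p<\infty$ by \eqref{eq-Gauss}.

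Now test $\Delta h\ge-2n\kappa$ with $\zeta_R\chi(h)p$, where $\zeta_R=\min\{1,(2-d(x,\cdot)/R)_+\}$, and let $R\to\infty$. The same cutoffs and \eqref{eq-Gauss} justify the integrations by parts below.

(2) By \eqref{eq-Gauss}, we may differentiate under the integral, and $P_rh(x)\to h(x)$ as $r\to0$. Taking $\chi=1$ in (1) gives $\int h\Delta p\ge-2n\kappa$.

(3) Put
\[
v=h-4r\log p,\qquad\Lambda=2n+4r\Delta\log p=S-4r|\nabla\log p|^2.
\]
By \eqref{eq-LY}, $\Lambda\ge0$. Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,a]$ and to $1$ on $[a+\varepsilon,\infty)$. The function $\chi(b)=\int_0^\infty\theta(b-4r\sigma)e^{-\sigma}d\sigma$ satisfies
\[
0\le\chi\le\theta,\qquad\chi'\ge0,\qquad\chi+4r\chi'=\theta.
\]
Consequently $\nabla(\chi(h)p)=\chi'(h)p\nabla v+\theta(h)\nabla p$. By (1) and an integration by parts,
\[
\int_M\theta(h)\vv<\nabla v,\nabla p>\le\int_M\vv<\nabla v,\nabla(\chi(h)p)>\le\int_M\Lambda\chi(h)p\le\int_M\Lambda\theta(h)p.
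\]
Adding $4r\int\theta(h)|\nabla p|^2/p$ to both ends, we get
\[
\int_M\theta(h)\vv<\nabla h,\nabla p>\le\int_M\theta(h)Sp.
\]
The left side equals $-\int\Theta(h)\Delta p$, where $\Theta(b)=\int_a^b\theta$. Letting $\varepsilon\to0$ gives \eqref{eq-level}.
\end{proof}

Let $Y$ be a random variable distributed as $|z|^2$ under $\gamma_1(z)dz$. It has mean $2n$ and density proportional to $c^{\frac n2-1}e^{-\frac c4}$. For $c>0$ put
\[
Q(c)=\mathbb P(Y<c),\qquad A(c)=\E[Y;Y<c],\qquad\Psi(c)=\E(c-Y)_+.
\]
These functions tend to $0$ as $c\to0$ and have positive derivatives, and $\Psi$ maps $(0,\infty)$ onto itself. They satisfy
\begin{equation}\label{eq-QA}
\Psi=cQ-A,\qquad\Psi'=Q,\qquad4A'=2nQ-A.
\end{equation}
For the last identity, note that $A'=cQ'$ and $(4cQ')'=(2n-c)Q'$.

The next result is the mean value inequality. On $\R^n$ it is an equality at the origin for $w=(c-\kappa|z|^2)_+$.

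\begin{prop}\label{prop-mean}
Let $\kappa>0$ and let $w\in\cS_\kappa$ be nonnegative. Then
\begin{equation}\label{eq-mean}
P_rw(x)\ge\E\big(w(x)-\kappa rY\big)_+
\end{equation}
for all $x\in M$ and $r>0$.
\end{prop}
\begin{proof}
We may assume that $\kappa=1$ and $w(x)>0$. Define $\beta(r)>0$ by
\[
W(r):=P_rw(x)=r\Psi(\beta(r)).
\]
We shall prove that
\begin{equation}\label{eq-W}
W'(r)\ge-A(\beta(r)).
\end{equation}

Fix $r$, and for $a\ge0$ set
\[
q(a)=\int_{\{w>a\}}p,\qquad I(a)=\int_{\{w>a\}}Sp,\qquad J(a)=-\int_M(w-a)_+\Delta p.
\]
Then $W=\int_0^\infty q$ and $W'=-J(0)$. By Fubini's theorem,
\begin{equation}\label{eq-J}
J(a)=\frac1{4r}\int_a^\infty\big(2nq(b)-I(b)\big)db.
\end{equation}
So $J$ is Lipschitz and tends to $0$ at infinity. We claim that
\begin{equation}\label{eq-claim}
J(a)=A(c)\quad\Longrightarrow\quad I(a)\ge\frac{A(c)}{Q(c)}\,q(a).
\end{equation}
If $q(a)\le Q(c)$, this follows from $I(a)\ge J(a)$, which is \eqref{eq-level}. If $q(a)\ge Q(c)$, then Lemma \ref{lem-S} below and \eqref{eq-QA} give
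\[
I(a)\ge cq(a)-\int_M(c-S)_+p\ge cq(a)-\Psi(c)\ge\Big(c-\frac{\Psi(c)}{Q(c)}\Big)q(a)=\frac{A(c)}{Q(c)}\,q(a).
\]

Suppose that \eqref{eq-W} fails. Then $A(c_1)\le J(0)$ for some $c_1>\beta(r)$. Take any $c_0\in(0,c_1)$. Let $a_0$ be the first point where $J=A(c_0)$, and let $a_1$ be the last point of $[0,a_0]$ where $J=A(c_1)$. On $[a_1,a_0]$, the equation $J(a)=A(c(a))$ defines a Lipschitz function $c(a)\in[c_0,c_1]$. By \eqref{eq-J}, \eqref{eq-claim} and \eqref{eq-QA}, almost everywhere on this interval
\[
-A'(c)c'=\frac{2nq-I}{4r}\le\frac q{4r}\Big(2n-\frac{A(c)}{Q(c)}\Big)=\frac{qA'(c)}{rQ(c)}.
\]
That is, $-\frac d{da}\,r\Psi(c(a))\le q(a)$. Integration gives $r\Psi(c_1)-r\Psi(c_0)\le W$. Letting $c_0\to0$ yields $c_1\le\beta(r)$, a contradiction. This proves \eqref{eq-W}.

By \eqref{eq-QA}, $W'=Q(\beta)\,(r\beta)'-A(\beta)$. So \eqref{eq-W} says that $r\beta(r)$ is nondecreasing. Since $\Psi(c)\le c$, we also have $r\beta(r)\ge W(r)$, and $W(r)\to w(x)$ as $r\to0$. Therefore $r\beta(r)\ge w(x)$ for all $r$. Thus $W(r)\ge r\Psi(w(x)/r)$, which is \eqref{eq-mean}.
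\end{proof}

It remains to supply the lemma used for \eqref{eq-claim}.

\begin{lem}\label{lem-S}
For every $c>0$, $\int_M(c-S)_+\,p\le\Psi(c)$.
\end{lem}
\begin{proof}
Let $X_\sigma$ be the diffusion with generator $\Delta$ started at $x$. We construct it as the stochastic development of $\sqrt2B_\sigma$, where $B$ is a standard Brownian motion in $\R^n$ (see \cite{Hs}). It does not explode. Tensors at $X_\sigma$ are read in the parallel frame along $X$. Define $Z_\sigma\in\R^n$ and $N_\sigma$ by
\[
dZ=\sqrt2\,dB-\Ric(Z)\,d\sigma,\quad Z_0=0,\qquad N_\sigma=|Z_\sigma|^2+2\int_0^\sigma\Ric(Z,Z).
\]
By $\Ric\ge0$ and It\^o's formula,
\begin{equation}\label{eq-N}
|Z|^2\le N,\qquad dN=2n\,d\sigma+2\sqrt2\vv<Z,dB>.
\end{equation}
Localization and Fatou's lemma give $\E|Z_\sigma|^2\le2n\sigma$. Hence $\sup_{\sigma\le r}N_\sigma$ is square integrable, by Doob's inequality.

Let $f\in C_c^\infty(M)$ with $0\le f\le1$, and put $t=r-\sigma$. Let $a_\sigma$, $G_\sigma$ and $\ell_\sigma$ be the values of $P_tf$, $\nabla P_tf$ and $\Delta P_tf$ at $X_\sigma$. They are bounded, because $|\nabla P_tf|\le\sup|\nabla f|$ and $\Delta P_tf=P_t\Delta f$. The process $\ell$ is a local martingale, and by the Bochner-Weitzenb\"ock formula
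\[
da=\sqrt2\vv<G,dB>,\qquad dG=\sqrt2\,\nabla^2P_tf\,dB+\Ric(G)\,d\sigma.
\]
So the drift of $\vv<Z,G>$ is $2\ell$, and the drift of $Na$ is $2na+4\vv<Z,G>$. It follows that
\[
4t^2\ell+4t\vv<Z,G>+(N+2nt)a
\]
has no drift. It is dominated by a multiple of $1+\sup N$, so it is a martingale. Comparing $\sigma=0$ with $\sigma=r$, we obtain
\begin{equation}\label{eq-Bismut}
r\int_MfSp=4r^2\Delta P_rf(x)+2nrP_rf(x)=\E[N_rf(X_r)].
\end{equation}
Hence $\int f(c-S)p\le\E(c-N_r/r)_+$. Taking the supremum over $f$,
\begin{equation}\label{eq-SN}
\int_M(c-S)_+\,p\le\E(c-N_r/r)_+.
\end{equation}

Next let $\varphi\in C_c^\infty(\R)$ be convex on $[0,\infty)$. For $y=|z|^2$ put
\[
T^n_t\varphi(y)=\int_{\R^n}\varphi(|z+z'|^2)\gamma_t(z')\,dz'.
\]
For imaginary $\lambda$, the operator $T_t^n$ maps $e^{-\lambda y}$ to $(1+4\lambda t)^{-n/2}e^{-\lambda y/(1+4\lambda t)}$. By Fourier inversion, $U(t,y)=T^n_t\varphi(y)$ is smooth on $[0,\infty)^2$, and
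\[
\p_yT_t^n\varphi=T_t^{n+2}\varphi'.
\]
Thus $U_{yy}=T_t^{n+4}\varphi''\ge0$. Also $U_t=4yU_{yy}+2nU_y$. By \eqref{eq-N}, the bounded process $U(r-\sigma,N_\sigma)$ has drift $4(|Z|^2-N)U_{yy}\le0$. Therefore
\[
\E\varphi(N_r)\le U(r,0)=\E\varphi(rY).
\]
Approximate $(c-y/r)_+$ uniformly on $[0,\infty)$ by such functions $\varphi$, and use \eqref{eq-SN}.
\end{proof}

We now let the constant $\kappa$ take several values at once.

\begin{prop}\label{prop-max}
Let $h_i\in\cS_{\kappa_i}$ for $i=1,\dots,k$. Then
\begin{equation}\label{eq-max}
P_r\big(\max_ih_i\big)(x)\ge\E\max_i\big(h_i(x)-\kappa_irY\big).
\end{equation}
\end{prop}
\begin{proof}
Each $\cS_\kappa$ is closed under maxima, so we may assume that $\kappa_1<\dots<\kappa_k$. Let $f=\max_ih_i$, and let $v_i$ be the largest function below $f$ with $\Delta v_i\ge-2n\kappa_i$. By Proposition \ref{prop-env}, $v_i$ is continuous and $\Delta v_i=-2n\kappa_i$ on $\{v_i<f\}$. Since $h_i\le v_i\le f$, we have $v_i\in\cS_{\kappa_i}$. By maximality, $v_1\le\dots\le v_k$.

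For $i\ge2$ put $w_i=v_i-v_{i-1}\ge0$ and $\delta_i=\kappa_i-\kappa_{i-1}$. On the open set $\{w_i>0\}$ we have $v_{i-1}<f$, so $\Delta w_i\ge-2n\delta_i$ there. The function $(w_i-\varepsilon)_+$ then satisfies the same inequality on $\{w_i>0\}$ and on $\{w_i<\varepsilon\}$, hence on $M$. Letting $\varepsilon\to0$, we see that $w_i\in\cS_{\delta_i}$.

Now $f\ge v_k=v_1+\sum_{i\ge2}w_i$. By (2) of Proposition \ref{prop-ele} and by Proposition \ref{prop-mean},
\[
P_rf(x)\ge\E\Big[v_1(x)-\kappa_1rY+\sum_{i=2}^k\big(w_i(x)-\delta_irY\big)_+\Big].
\]
Given $j$, discard the terms with $i>j$ and use $b_+\ge b$ in the others. The sum telescopes, so the bracket is at least $v_j(x)-\kappa_jrY\ge h_j(x)-\kappa_jrY$. This holds for every $j$, which proves \eqref{eq-max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sup}]
The sets
\[
\Omega_k=\big\{\omega:\ \kappa(\omega)\le k,\ |\log v_\omega|\le k(1+d(x,\cdot))^k\text{ on }M\big\}
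\]
increase to $\Omega$, and $0<m(\Omega_k)<\infty$ for large $k$. Both sides of \eqref{eq-sup} are finite when $\Omega$ is replaced by such an $\Omega_k$. By monotone convergence we may therefore assume that $\Omega=\Omega_k$.

For $\rho\ge0$, define a smooth convex function $F$ and probability measures $\pi_\rho$ by
\[
F(\rho)=\log\int_\Omega v_\omega(x)e^{-\kappa(\omega)\rho}dm,\qquad d\pi_\rho=e^{-F(\rho)}v_\omega(x)e^{-\kappa(\omega)\rho}dm.
\]
Then $\int\kappa\,d\pi_\rho=-F'(\rho)$. By Jensen's inequality,
\[
\begin{split}
\log u&=F(\rho)+\log\int_\Omega\frac{v_\omega}{v_\omega(x)}e^{\kappa(\omega)\rho}d\pi_\rho\\
&\ge F(\rho)-\rho F'(\rho)+\int_\Omega\log\frac{v_\omega}{v_\omega(x)}\,d\pi_\rho=:h_\rho.
\end{split}
\]
By dominated convergence and Fubini's theorem, $h_\rho\in\cS_{-F'(\rho)}$. Let $\rho_1,\rho_2,\dots$ be dense in $[0,\infty)$. Proposition \ref{prop-max} gives, for every $j$,
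\[
P_r(\log u)(x)\ge\E\max_{i\le j}\big(F(\rho_i)+F'(\rho_i)(rY-\rho_i)\big).
\]
A convex function is the supremum of its tangent lines. So, as $j\to\infty$, the right side increases to $\E F(rY)$, which is the right side of \eqref{eq-sup}.
\end{proof}

\section{Optimal Li-Yau estimates for nonlocal heat equations}
We first compare the integrands in \eqref{eq-Bochner} for each fixed $r$. This step works for an arbitrary mixture of times.

\begin{prop}\label{prop-comp}
Let $\eta\ne0$ be a nonnegative measure on $(0,\infty)$ such that $\Phi=\int\gamma_\tau\,\eta(d\tau)$ is finite at $0$. Let $\mu\ne0$ be a nonnegative Radon measure on $M$, and suppose that $u=\iint H(\tau,\cdot,y)\,\mu(dy)\,\eta(d\tau)$ is finite at $x$. Then, for every $r>0$,
\begin{equation}\label{eq-comp}
\log u(x)-P_r(\log u)(x)\le\int_{\R^n}\log\frac{\Phi(0)}{\Phi(z)}\,\gamma_r(z)\,dz.
\end{equation}
The inequality is strict unless
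\[
a(\tau)=(4\pi\tau)^{\frac n2}\int_MH(\tau,x,y)\,\mu(dy)
\]
is constant $\eta$-almost everywhere.
\end{prop}
\begin{proof}
By \eqref{eq-logH}, Theorem \ref{thm-sup} applies with $\omega=(\tau,y)$, $m=\eta\otimes\mu$, $v_\omega=H(\tau,\cdot,y)$ and $\kappa=1/(4\tau)$. In terms of the probability measure $\bar\eta(d\tau)=\gamma_\tau(0)\eta(d\tau)/\Phi(0)$, it gives
\[
P_r(\log u)(x)-\log u(x)\ge\int_{\R^n}\log\left(\frac{\int a(\tau)e^{-|z|^2/4\tau}d\bar\eta}{\int a(\tau)\,d\bar\eta}\right)\gamma_r(z)\,dz.
\]
By \eqref{eq-Harnack}, $a$ is nondecreasing. For $z\ne0$, the function $e^{-|z|^2/4\tau}$ is strictly increasing in $\tau$. By Chebyshev's integral inequality, the quotient is at least
\[
\int e^{-|z|^2/4\tau}d\bar\eta=\frac{\Phi(z)}{\Phi(0)},
\]
and it is strictly larger unless $a$ is constant almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-reg}, the integral \eqref{eq-Bochner} converges absolutely for $h=\log u(t,\cdot)$. Put
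\begin{equation}\label{eq-G}
G(r)=\int_{\R^n}\log\frac{\Phi_s(0)}{\Phi_s(z)}\,\gamma_r(z)\,dz,\quad\text{so that}\quad C(n,s)=c_s\int_0^\infty\frac{G(r)}{r^{1+s}}\,dr.
\end{equation}
Let $\lambda=t^{1/s}$. The measure $\eta_t$ is the image of $\eta_1$ under $\tau\mapsto\lambda\tau$. Hence Proposition \ref{prop-comp} with $\eta=\eta_t$ says that
\[
E_t(r):=\log u(t,x)-P_{\lambda r}(\log u(t,\cdot))(x)\le G(r).
\]
A change of variables in \eqref{eq-Bochner} now gives \eqref{eq-main}:
\begin{equation}\label{eq-E}
t\,(-\Delta)^s\log u(t,x)=c_s\int_0^\infty\frac{E_t(r)}{r^{1+s}}\,dr\le C(n,s).
\end{equation}

(1) If $M=\R^n$ and $\mu$ is a multiple of $\delta_x$, then $E_t=G$. Conversely, suppose that equality holds in \eqref{eq-E}. Then equality holds in \eqref{eq-comp} for some $r$. Since $\eta_t$ has a positive density and $a$ is monotone, $a$ is constant on $(0,\infty)$.

Each function $a_y(\tau)=(4\pi\tau)^{n/2}H(\tau,x,y)$ is nondecreasing, so $a_y$ is constant for $\mu$-almost every $y$. For $y\ne x$, $a_y$ is positive and tends to $0$ as $\tau\to0$, while $a_x$ tends to $1$. Therefore $\mu$ is a multiple of $\delta_x$, and $H(\tau,x,x)=(4\pi\tau)^{-n/2}$ for all $\tau$.

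By \eqref{eq-Gauss}, the asymptotic volume ratio $\vartheta$ of $M$ is then positive. In this situation a theorem of Li \cite{Li} states that $(4\pi\tau)^{n/2}H(\tau,x,x)\to1/\vartheta$ as $\tau\to\infty$. So $\vartheta=1$, and $M=\R^n$ by the Bishop-Gromov theorem.

(2) Take $\mu=\delta_x$ and let $t\to0$. Set
\[
U_t=\lambda^{\frac n2}u(t,\cdot)=\int_0^\infty\lambda^{\frac n2}H(\lambda\tau,x,\cdot)\,\eta_1(d\tau).
\]
For $\lambda\le1$, the integrand is at most $C_x(1+\tau^{-n/2})$ by \eqref{eq-Gauss}. At the point $\exp_x(\sqrt\lambda z)$ it tends to $\gamma_\tau(z)$, by the small time asymptotics of $H$. Hence $U_t\le C_0$ for a constant $C_0$, and $U_t(\exp_x\sqrt\lambda z)\to\Phi_s(z)$.

Apply Fatou's lemma to $P_{\lambda r}(\log(C_0/U_t))(x)$ in the coordinates $z$. It gives $\liminf_{t\to0}E_t(r)\ge G(r)$. Moreover $E_t\ge0$, by Jensen's inequality and because $H(\tau,x,x)$ is nonincreasing in $\tau$. A second use of Fatou's lemma shows that the left side of \eqref{eq-E} tends to $C(n,s)$.

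(3) This is Proposition \ref{prop-lim}.
\end{proof}

\begin{rem}\label{rem-Bern}
Let $\phi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda r})\Pi(dr)$ be a Bernstein function such that the kernel $\Phi$ of $e^{-t\phi(-\Delta)}$ on $\R^n$ is a bounded function. Proposition \ref{prop-comp} applies to $u=e^{-t\phi(-\Delta)}\mu$. We may integrate \eqref{eq-comp} against $\Pi$, and we may divide it by $r$ and let $r\to0$. This gives
\[
\phi(-\Delta)\log u(x)\le\phi(-\Delta_{\R^n})\log\Phi(0)
\]
whenever these limits and integrals exist. The relativistic operators $\sqrt{m^2-\Delta}-m$ and the mixed operators $-\Delta+(-\Delta)^s$ are of this form.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-Levy}]
Write $p=p_t$. For $a,b\in\R^n$,
\[
\psi(a+b)+\psi(a-b)=2\psi(a)+2\psi(b)-2\int(1-\cos\vv<a,h>)(1-\cos\vv<b,h>)\,\nu(dh).
\]
By Schur's product theorem, $K(a,b)=e^{-t\psi(a+b)-t\psi(a-b)}$ is a positive semidefinite kernel. It is continuous, integrable, and even in each variable. Fourier inversion gives
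\[
p(y+z)p(y-z)=\frac{2^n}{(2\pi)^{2n}}\iint\cos(2\vv<a,y>)\cos(2\vv<b,z>)K(a,b)\,da\,db.
\]
So the left side is a positive semidefinite kernel in $(y,z)$. The Cauchy-Schwarz inequality at $y=\frac{x+h}2$, $z=\frac{x-h}2$ yields
\begin{equation}\label{eq-RS}
p(x)^2p(h)^2\le p(x+h)p(x-h)p(0)^2.
\end{equation}
The function $p$ is positive near $0$, and the case $x=h$ shows that it is positive everywhere.

Inequality \eqref{eq-RS} survives superposition. Indeed, by the Cauchy-Schwarz inequality,
\[
\sqrt{u(x+h)u(x-h)}\ge\int\sqrt{p(x-y+h)p(x-y-h)}\,\mu(dy)\ge\frac{p(h)}{p(0)}\,u(x).
\]
Taking logarithms and integrating against $\nu$ gives \eqref{eq-Levy}, with the left side defined in $[-\infty,\infty)$. The case of equality holds because $p$ is even.

In the stable case, $\nu$ is the image of $\sigma(d\theta)|\rho|^{-1-2s}d\rho$ under $(\theta,\rho)\mapsto\rho\theta$. Here $\rho\in\R$, and $\sigma$ is a finite measure on the unit sphere whose support contains a basis. By scaling, it is enough to prove finiteness for $t=1$. Since $p_1$ is smooth and even, the integrand in \eqref{eq-Levy} is $O(|h|^2)$ near $0$.

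For large $h$, consider the associated L\'evy process up to time $\frac12$ and the following event:
\begin{itemize}
\item there are exactly $n$ jumps $\rho_i\theta_i$ with $|\rho_i|\ge1$;
\item $(\theta_i)$ lies in a fixed small neighbourhood of the basis;
\item $|\rho_i-h_i|\le2$ for all $i$, where $h=\sum h_i\theta_i$;
\item the remaining jumps contribute a vector in a fixed large ball.
\end{itemize}
This event has probability at least $c(1+|h|)^{-n(1+2s)}$, and on it the process ends within a fixed distance of $h$. Convolving with the positive continuous function $p_{1/2}$, we get $p_1(h)\ge c'(1+|h|)^{-n(1+2s)}$. So the integrand is $O(\log|h|)$ at infinity, and the integral is finite.
\end{proof}

\section{Appendix}
Three statements were postponed above. The first is classical for the obstacle problem (see \cite{Ca}), and we include the argument. Here $\Delta v\ge-2n\kappa$ means that $v+b$ is an upper semicontinuous subharmonic function for each local smooth solution of $\Delta b=2n\kappa$. For continuous $v$ this agrees with the distributional meaning.

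\begin{prop}\label{prop-env}
Let $h\le f$ be continuous functions on $M$ with $\Delta h\ge-2n\kappa$. Then there is a largest function $v\le f$ with $\Delta v\ge-2n\kappa$. It is continuous, and $\Delta v=-2n\kappa$ on $\{v<f\}$.
\end{prop}
\begin{proof}
Let $v$ be the upper semicontinuous regularization of the supremum of all competitors. Then $\Delta v\ge-2n\kappa$, and $v\le f$ because $f$ is continuous. So $v$ is the largest competitor. The set $\{v<f\}$ is open. On a small ball around any of its points, the Poisson modification of $v$ stays below $f$, and hence equals $v$. Thus $v$ is a smooth solution of $\Delta v=-2n\kappa$ on this set.

It remains to show that $v(y_j)\to v(y)$ when $v(y)=f(y)$, $y_j\to y$ and $v(y_j)<f(y_j)$. Let $z_j$ be a point of $\{v=f\}$ nearest to $y_j$, and let $\rho_j=d(y_j,z_j)$, so that $\rho_j\to0$. Take $b$ as above near $y$, and put
\[
w_j=\sup_{B(z_j,8\rho_j)}(f+b)-(v+b).
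\]
This function is nonnegative and superharmonic on $B(z_j,8\rho_j)$, and $w_j(z_j)\to0$. By the weak Harnack inequality, its average over $B(z_j,2\rho_j)$ tends to $0$. It is harmonic on $B(y_j,\rho_j)\subset B(z_j,2\rho_j)$, so $w_j(y_j)\to0$. Hence $v(y_j)\to f(y)$.
\end{proof}

Next we check that the left side of \eqref{eq-main} is well defined.

\begin{prop}\label{prop-reg}
Let $u$ be a positive solution of \eqref{eq-frac} and let $t>0$. Then $h=\log u(t,\cdot)$ is smooth, $|h(z)-h(x)|\le C\log(2+d(x,z))$ for all $x,z$, and \eqref{eq-Bochner} converges absolutely.
\end{prop}
\begin{proof}
The measure $\eta_t$ has a positive continuous density $\eta_t(\tau)$. It is comparable to $\tau^{-1-s}$ on $[1,\infty)$ and vanishes to infinite order at $0$ (see \cite[\S14]{Sa}). So, for $k\ge0$ and $D\ge1$,
\begin{equation}\label{eq-eta}
(1+1/\tau)^k\eta_t(\tau)\le C(1+\tau)^{-1-s}\le C'D^{1+s}\eta_t(\tau+D).
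\end{equation}
Together with \eqref{eq-Harnack} for $D=1+d(x,z)^2$, this gives $u(t,z)\le CD^{\frac n2+1+s}u(t,x)$. Exchanging $x$ and $z$ completes the growth bound.

For $z$ near $x$, interior parabolic estimates and \eqref{eq-Harnack} give
\[
|\nabla_z^jH(\tau,z,y)|\le C_j(1+1/\tau)^{\frac{n+j}2}H(\tau+1,x,y).
\]
By \eqref{eq-eta}, we may differentiate \eqref{eq-sol} under the integral, so $h$ is smooth. Split $h$ with a cutoff function equal to $1$ near $x$. Then \eqref{eq-Gauss} shows that $h(x)-P_rh(x)$ is $O(r)$ as $r\to0$ and $O(\log r)$ as $r\to\infty$.
\end{proof}

The last computation recovers the constant in \eqref{eq-LY}.

\begin{prop}\label{prop-lim}
$C(n,s)\to n/2$ as $s\to1^-$.
\end{prop}
\begin{proof}
Let $s\in[\frac12,1)$. The constants $c,C$ below depend only on $n$. For $a>0$,
\[
\int\tau^{-a}\eta_1(d\tau)=\frac1{\Gamma(a)}\int_0^\infty\lambda^{a-1}e^{-\lambda^s}d\lambda=\frac{\Gamma(a/s)}{s\Gamma(a)}.
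\]
This is bounded above and below in $s$, and tends to $1$. In particular $\Phi_s(0)\le C$. Let $\bar\eta$ be the probability measure proportional to $\tau^{-n/2}\eta_1$, and put $k_j=\int(4\tau)^{-j}d\bar\eta$. Then $k_1\to\frac14$ and $k_2\le C$.

Recall that $\Phi_s(z)/\Phi_s(0)=\int e^{-|z|^2/4\tau}d\bar\eta$. Jensen's inequality, together with $\log a\le a-1$ and $e^{-a}\le1-a+a^2/2$, gives
\[
k_1|z|^2-\frac{k_2}2|z|^4\le\log\frac{\Phi_s(0)}{\Phi_s(z)}\le k_1|z|^2.
\]
So the function $G$ in \eqref{eq-G} satisfies $|G(r)-2nk_1r|\le Cr^2$. Since $c_s/(1-s)\to1$,
\begin{equation}\label{eq-small}
c_s\int_0^1\frac{G(r)}{r^{1+s}}\,dr\to\frac n2.
\end{equation}

For $r\ge1$ we need a lower bound for $\Phi_s$. The measure $\eta_1$ is the law of the sum of a Poisson point process on $(0,\infty)$ with intensity $c_s\tau^{-1-s}d\tau$. The points in $(0,1)$ have expected sum $s/\Gamma(2-s)\le2$, so their sum is at most $4$ with probability at least $\frac12$. The interval $[1,\infty)$ has total intensity $1/\Gamma(1-s)\le1$.

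Let $D=1+|z|^2$. With probability at least $c(1-s)/D$, there is exactly one point in $[1,\infty)$ and it lies in $[D,2D]$. By independence, $\eta_1([D,6D])\ge c(1-s)/D$. Therefore
\[
\Phi_s(z)\ge c(1-s)D^{-\frac n2-1}.
\]
It follows that $0\le G(r)\le C\big(\log(2+r)+|\log(1-s)|\big)$, and so
\[
c_s\int_1^\infty\frac{G(r)}{r^{1+s}}\,dr\le C(1-s)\big(1+|\log(1-s)|\big)\to0.
\]
Adding \eqref{eq-small} proves the proposition.
\end{proof}

\end{document}
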